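\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bu}{{\bf u}}
\begin{document}

\title{EDDY DIFFUSIVITY OF CONVECTION ROLLS WITH CHAOTIC OR RANDOM AMPLITUDE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The aim of this paper is to extend the law $D^E\sim D\,Pe^{1/2}$ for the eddy diffusivity of convection rolls to rolls whose amplitude depends on time. Boffetta, Lacorata and Vulpiani \cite{BLV} derive this law for steady rolls. They also recall that the Lorenz model has Eulerian chaos without Lagrangian chaos. Here the two subjects are brought together.

We prove that, for any stationary ergodic amplitude, the square-root law holds if and only if the mean amplitude is not zero. In particular it fails on the Lorenz attractor. For mixing amplitudes of zero mean it is replaced by $D\,(Pe/\ln Pe)^{1/2}$ between free-slip walls and by $D\,Pe^{2/5}$ between no-slip walls. For Markov amplitudes we find the exact prefactors and the crossover to the square-root law.

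Section 2 presents the model and the results. Section 3 collects the basic tools, and Section 4 proves the scaling laws. The last Section is devoted to the exact asymptotics.

\section{Rolls with a time-dependent amplitude}

Consider, in the strip $0\le y\le\pi$, the array of rolls
\begin{equation}
\psi=\sin x\,\sin^n y,\qquad \bu=(\partial_y\psi,-\partial_x\psi).
\label{psi}
\end{equation}
The walls are free-slip for $n=1$ and no-slip for $n=2$. A tracer with molecular diffusivity $D=1/Pe$ obeys
\begin{equation}
d{\bf x}=a(t)\,\bu({\bf x})\,dt+\sqrt{2D}\,d{\bf W}
\end{equation}
and is reflected at the walls. It starts uniformly in one period of the array. The amplitude $a(t)$ is a stationary ergodic signal with locally bounded paths and finite variance, independent of ${\bf W}$ and ${\bf x}(0)$. Brackets denote expectation and $\|\cdot\|_p$ the corresponding norms. We put
\begin{equation}
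m=\av a,\qquad S(t)=\int_0^t a(t')\,dt',\qquad
D^E=\lim_{t\to\infty}\frac{\av{(x(t)-x(0))^2}}{2t}.
\end{equation}
When the correlations are integrable we also put
\begin{equation}
\kappa=\int_0^\infty\av{(a(0)-m)(a(t)-m)}dt .
\end{equation}

\subsection{Steady rolls and Eulerian chaos}

For constant $a$ the law $D^E\propto\sqrt D$ and its prefactors were found in \cite{C79,S87,RBDH,So87}. For $n=1$ one has $D^E\simeq1.065\sqrt{|a|D}$ \cite{So87}. Mathematical treatments are given in \cite{FP,K04,NPR}. The type of wall does not change the exponent $1/2$. It does change the transient sub-diffusion \cite{YPP}, whose free-slip version is proved in \cite{HIKNP}.

If $a$ depends on time and $D=0$, a particle follows the steady flow of $\bu$ for a time $S(t)$. Inside the cells the Lagrangian Lyapunov exponent is therefore zero, however chaotic $a$ may be. This is what happens in the Lorenz model \cite{L63,FPV}.

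Less is known for $D>0$. Periodic amplitudes have been treated by averaging \cite{SPV}. Cellular flows with an Ornstein--Uhlenbeck amplitude have been studied by homogenization and simulation, mainly for inertial particles \cite{PSZ}. There are also bounds on $D^E$ for radial vortices driven by independent white noises \cite{BMM}. We know of no earlier determination of the small-$D$ behavior of $D^E$ for rolls with an aperiodic amplitude.

\subsection{A boundary layer estimate}

The following heuristic argument is not used in the proofs. As for steady rolls, a boundary layer of thickness $\delta$ gives $D^E\sim D/\delta$.

Let $\ell(\psi)$ be the half-period of a streamline of $\bu$. If $m=0$, then $S(t)$ performs a random walk, and a particle in the layer needs a time $\ell^2/\kappa$ to cross the cell. It diffuses across streamlines only where $|\nabla\psi|$ is of order one, that is, during a fraction $1/\ell$ of this time. Hence $\delta^2\sim D\ell(\delta)/\kappa$. Now $\ell\sim\ln(1/\delta)$ for $n=1$ and $\ell\sim\delta^{-1/2}$ for $n=2$. We thus expect $D^E$ to be of order
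\begin{equation}
D_*=\begin{cases}\sqrt{D/\ln(1/D)}&(n=1),\\ D^{3/5}&(n=2).\end{cases}
\end{equation}

\subsection{Scaling laws and examples}

Let ${\cal F}_t$ be the past of the signal, or of a stationary process of which it is a function. We write $\lesssim$ for an inequality up to a constant independent of $D$, and $\asymp$ for two such inequalities. The symbol $\simeq$ means that the ratio tends to one.

\medskip\noindent{\bf Theorem 1.} {\it For $n=1,2$ and small $D$ the following hold.

(a) Let $\mu\ge0$ and $K\ge\max(1,\|a\|_2)$. If $\|S(t)\|_2\le\mu t+K\sqrt t$ for all $t>0$, then, with an absolute constant $C$,
$$D^E\le C\big(\sqrt{\mu D}+K^2D_*\big).$$

(b) One always has $D^E\ge c\,m^2(1+\av{a^2})^{-1}\sqrt D$, with an absolute constant $c>0$.

(c) If $m=0$, $\kappa>0$ and
\begin{equation}
\|a\|_4<\infty,\qquad\int_0^\infty\|\av{a(t)-m\,|\,{\cal F}_0}\|_4\,dt<\infty,
\label{mix}
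\end{equation}
then $D^E\asymp D_*$. It is enough that the time-reversed signal satisfy (\ref{mix}).}

\medskip
By the mean ergodic theorem, the hypothesis of (a) holds for every $\mu>|m|$ with a suitable $K$. Therefore $\limsup D^E/\sqrt D\le C\sqrt{|m|}$. Together with (b), this gives
\begin{equation}
D^E\asymp\sqrt D\quad\hbox{if }m\ne0,\qquad
D^E=o(\sqrt D)\quad\hbox{if }m=0 .
\end{equation}

As a first example take the Lorenz model with the classical parameters $(10,28,8/3)$. Its flow consists of free-slip rolls with amplitude proportional to the variable $X(t)$. Their aspect ratio is $\sqrt2$. Rescaling $x$ reduces them to (\ref{psi}) with a constant diagonal diffusion matrix, which changes only the constants in the proof of Theorem 1.

The attractor has a unique physical measure \cite{T02}. This measure is then invariant under $(X,Y,Z)\to(-X,-Y,Z)$, so $m=0$. Correlations of smooth observables decay exponentially \cite[Theorem 1.1]{AM}, so (a) applies with $\mu=0$:
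\begin{equation}
D^E_{\rm Lorenz}\lesssim\sqrt{D/\ln(1/D)} .
\label{lorenz}
\end{equation}

As a second example let $a$ take, on unit time intervals with a uniformly random origin, the values of a stationary orbit of the logistic map $\xi\to1-2\xi^2$ with the arcsine law. The two preimages of a point are opposite and equally likely. The reversed signal therefore satisfies (\ref{mix}), with $\kappa=1/4$. For this chaotic flow $D^E\asymp D_*$.

\subsection{Exact prefactors}

Let $\xi(t)$ be a stationary Markov process whose semigroup satisfies
\begin{equation}
\|P_tg\|_2\le e^{-\gamma t}\|g\|_2\quad\hbox{whenever }\av g=0,
\label{gap}
\end{equation}
with $\gamma>0$. Examples are the Ornstein--Uhlenbeck process, the random telegraph and all irreducible finite chains. Define $\varpi=\frac12\int_0^\pi(\sin x)^{-1/2}dx=2.622\ldots$

\medskip\noindent{\bf Theorem 2.} {\it Let $a=m+A(\xi(t))$, where $A\in L^4$ is fixed, nonzero and of zero mean. Then $\kappa>0$. Let $(D,m)\to(0,0)$ in any manner. For free-slip walls
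\begin{equation}
D^E\simeq\frac{\sqrt{D/2}}{{\rm Re}\,(R_1+im)^{-1/2}},\qquad
R_1=m\coth\frac{m\ln(1/D)}{4\kappa}.
\label{free}
\end{equation}
For no-slip walls $D^E\simeq-\frac\pi4D\,p'(0)$, where $p$ is the bounded solution on $\psi>0$ of
\begin{equation}
\frac\pi4D\,p''=m\coth\Big(\frac{m\varpi}{2\kappa\sqrt\psi}\Big)\,p,\qquad p(0)=1 .
\label{rigid}
\end{equation}
For $m=0$ these expressions are defined by continuity, and give
\begin{align}
D^E&\simeq\sqrt{\frac{2\kappa D}{\ln(1/D)}}&&(n=1),\label{free0}\\
D^E&\simeq\frac\pi4\Big(\frac{32}{25\pi\varpi}\Big)^{2/5}
\frac{\Gamma(3/5)}{\Gamma(7/5)}\,\kappa^{2/5}D^{3/5}&&(n=2).\label{rigid0}
\end{align}}

The square-root law is recovered when $|m|\gg1/\ln(1/D)$ for $n=1$, and when $|m|\gg D^{1/5}$ for $n=2$. Even then the fluctuations leave a trace. The coefficient of $\sqrt{|m|D}$ in (\ref{free}) tends to $2^{-1/4}/\cos(\pi/8)=0.910\ldots$, which is below the steady value.

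\section{Some basic tools}

\subsection{The cell problem}

We use the standard representation of $D^E$ by a corrector \cite{LOY}. The mirror symmetry of the rolls confines it to the cell $Q=(0,\pi)^2$. Consider
\begin{equation}
\partial_t\theta+a\,\bu\cdot\nabla\theta=D\nabla^2\theta,\qquad
\theta|_{x=0}=1,\quad\theta|_{x=\pi}=-1,\quad\partial_y\theta|_{y=0,\pi}=0 .
\label{cell}
\end{equation}
By the Poincar\'e inequality, the difference of two solutions decays exponentially in $L^2(Q)$. Starting in the remote past thus gives a unique bounded stationary solution. It is ${\cal F}_t$-measurable and satisfies $|\theta|\le1$. By uniqueness it is odd under the half-turn about the center of $Q$.

Unmarked integrals are over $Q$. Put
\begin{equation}
E=D\av{\int|\nabla\theta|^2},\qquad\bar\theta=\av\theta .
\end{equation}
Let $\phi$ be a bounded stationary function, possibly independent of time, with the same values as $\theta$ at $x=0,\pi$. Assume that $|\nabla\phi|^2$ and $\partial_t\phi$ are integrable. Multiplying (\ref{cell}) by $\theta-\phi$ gives
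$$\frac d{dt}\int\Big(\frac{\theta^2}2-\theta\phi\Big)
=-D\int\nabla\theta\cdot\nabla(\theta-\phi)-\int\theta\,\dot\phi,
\qquad\dot\phi=(\partial_t+a\,\bu\cdot\nabla)\phi .$$
Integrating over a unit time and averaging, we find that $E$ is finite and
\begin{equation}
E=\av{D\int\nabla\theta\cdot\nabla\phi-\int\theta\,\dot\phi}.
\label{flux}
\end{equation}
In particular
\begin{equation}
E\le\av{D\int|\nabla\phi|^2+2\int|\dot\phi|}.
\label{var}
\end{equation}
Similarly, for a fixed function $j$ supported inside $Q$,
\begin{equation}
\frac d{dt}\int\theta j=a\int\theta\,\bu\cdot\nabla j-D\int\nabla\theta\cdot\nabla j .
\label{weak}
\end{equation}

Now extend $\theta-(1-2x/\pi)$ to the strip as an odd $2\pi$-periodic function of $x$. For each realization of $a$ the tracer stays uniformly distributed modulo the period, and the time-reversed tracer has drift $-a\bu$. Hence $\theta$ is a martingale along the reversed path, with variance $2tE/\pi^2$. Since $\theta=-2x/\pi+O(1)$, the eddy diffusivity exists and
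\begin{equation}
D^E=E/4 .
\end{equation}
The same reversal shows that $a(t)$ and $-a(-t)$ have equal eddy diffusivities. This justifies the last sentence of Theorem 1.

Note that a periodic amplitude of zero mean has bounded $S$. One can then use in (\ref{var}) the function $1-2x/\pi$ transported by the flow, which gives $D^E\lesssim D$. The unbounded enhancement in Theorem 1(c) is thus due to the irregularity of the signal.

\subsection{Streamlines near the boundary of a cell}

In the region $0<\psi\le1/2$, let $\tau$ be the travel time along $\bu$ from the segment $y=\pi/2$, $x<\pi/2$. Then $dx\,dy=d\psi\,d\tau$ and $\bu\cdot\nabla=\partial_\tau$. The period is $2\ell(\psi)$, and $\alpha=\tau/\ell$ is an angle modulo $2$.

The velocity is nonzero on $N$ sides of $Q$, where $N=4$ for $n=1$ and $N=2$ for $n=2$. We number these sides along the flow by $k$ modulo $N$, starting from $x=0$. Put
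$$h=2\ell/N,\qquad s_k=\tau-kh .$$
The part $|s_k|\le h/2$ of a streamline is called arc $k$, and there we write $s$ for $s_k$. Near any compact piece of the open side $k$, the pair $(\psi,s)$ gives smooth coordinates up to $\psi=0$.

\medskip\noindent{\bf Lemma 1.} {\it (i) One has $\ell=2\ln(1/\psi)+O(1)$ for $n=1$, and $\ell=\psi^{-1/2}(\varpi+O(\psi))$ for $n=2$. In both cases $|\ell'|\lesssim\ell/\psi$.

(ii) One has $|\nabla s|\lesssim(1+|s|)|\nabla\psi|/\psi$ and $|\nabla\alpha|\lesssim|\nabla\psi|/\psi$.

(iii) As $\psi\to0$, the function $|\nabla\psi|^2\,1_{|s|\le h/2}$ converges in $L^1(ds)$ to an even function $V(s)$. Its integral is $w=2$ for $n=1$ and $w=\pi/2$ for $n=2$.}

\medskip\noindent{\it Proof.} The bound on $\nabla\alpha$ follows from those on $\nabla s$ and $\ell'$.

For $n=1$, symmetry reduces us to $x\le y\le\pi/2$. There $\sin^2y\ge\psi$, $|\nabla\psi|\asymp y$, and
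\begin{equation}
s=\int_y^{\pi/2}\frac{dy'}{\sqrt{\sin^2y'-\psi^2}}=\ln\frac1y+O(1).
\label{sy}
\end{equation}
The derivatives of this integral in $y$ and $\psi$ are $O(1/y)$ and $O(\psi/y^2)$. Thus $|\nabla s|\lesssim1/y\lesssim|\nabla\psi|/\psi$. Evaluation at $\sin y=\sqrt\psi$, where $s=\ell/4$, gives (i).

For $n=2$ put $\nu=\sqrt{\sin x}\,\cos y$. Then
$$\psi=\sin x-\nu^2,\qquad\partial_\tau x=2\sqrt\psi\,\nu,\qquad\partial_\tau\nu=\sqrt\psi\,\cos x .$$
This is a pendulum slowed down by the factor $\sqrt\psi$. Its orbits with $0\le\psi\le1/2$ are regular closed curves filling a compact annulus. Hence $\sqrt\psi\,\ell$ is smooth up to $\psi=0$, where it equals $\varpi$. This gives (i).

Moreover $\alpha$ is a smooth function of $(x,\nu)$, and $|\alpha|\asymp|\nu|$ on arc $0$. It follows that $|\nabla\alpha|\lesssim(\sin x)^{-1/2}$ and $1+|s|\asymp1/\sin y$. Therefore $\ell|\nabla\alpha|\lesssim(1+|s|)/\sin x$. For $\psi\le1/2$ we also have
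$$|\nabla\psi|/\psi=(\cot^2x+4\cot^2y)^{1/2}\gtrsim1/\sin x .$$
Since $s=\ell\alpha$ on arc $0$, (ii) follows.

In (iii), pointwise convergence comes from the smoothness of the coordinates. By the divergence theorem,
$$\oint|\nabla\psi|^2d\tau\to-\int\nabla^2\psi=\int_{\partial Q}|\nabla\psi|\,dl=Nw,$$
and the $N$ arcs contribute equally. Scheff\'e's lemma gives convergence in $L^1$. $\Box$

\medskip
We shall often use one consequence of (iii). A gradient which is $O(|\nabla\psi|/\psi)$ has squared $L^2$ norm $O(1/\delta)$ on a layer $\psi\asymp\delta$.

For small $\delta$ we write
$$\eta=\psi/\delta,\qquad\ell_\delta=\ell(\delta),\qquad\delta_0=\delta/\ell_\delta^2 .$$
Let $\chi$ be a smooth nonincreasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The next lemma takes care of the corners.

\medskip\noindent{\bf Lemma 2.} {\it Given $c_0,\ldots,c_{N-1}$, there is a smooth periodic function $F(\alpha)$, equal to $c_k$ near $\alpha=2k/N$, with the following property. For small $\delta$ there is a Lipschitz function $f_0$ on $\{\psi\le2\delta\}$ which equals $c_0$ at $x=0$, $c_{N/2}$ at $x=\pi$, and $F(\alpha)$ for $\psi\ge\delta_0$. It satisfies
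$$|f_0|\lesssim1,\qquad\oint|\partial_\tau f_0|\,d\tau\lesssim1,\qquad
\int_{\psi\le2\delta}|\nabla f_0|^2=o(1/\delta).$$}

\noindent{\it Proof.} For $n=2$ take any such $F$ and $f_0=F(\alpha)$. This function is constant near the vertical sides and smooth up to the walls.

For $n=1$ we describe the quarter $x,y\le\pi/2$; the others are treated by reflection. Let $g(\alpha)$ decrease smoothly from $1$ for $\alpha\le1/8$ to $0$ for $\alpha\ge1/4$. With $r=\delta^{4/5}$, put $F=c_1+(c_0-c_1)g$ and
$$f_0=c_1+(c_0-c_1)\max\big\{g(\alpha)[1-\chi(2\psi/\delta_0)],\ \chi(x/r)\big\}.$$
Both terms in the maximum are nonincreasing along streamlines. The maximum is $1$ on $y=\pi/2$ and $0$ on $x=\pi/2$, so the four quarters fit together.

By (\ref{sy}), $x\gtrsim\psi^{3/4}$ for $\alpha\ge1/8$. This exceeds $2r$ when $\psi\ge\delta_0$, so there $f_0=F$. On the support of $g$ we have $x\le y$, and the first term has gradient $O(|\nabla\psi|/\psi)=O(1/x)$. Since $f_0$ is constant for $x\le r$, we get $|\nabla f_0|\lesssim1/r$. The layer has area $O(\delta\ell_\delta)$, so the integral is $O(\delta^{-3/5}\ell_\delta)$. $\Box$

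\section{Bounds on the eddy diffusivity}

\subsection{The upper bound}

A steady test function in (\ref{var}) does not see the cancellations in $S(t)$. We use instead one that is carried by the flow and relaxes slowly to a steady profile.

Apply Lemma 2 with $c_0=1$, $c_{N/2}=-1$ and the other $c_k$ zero. Define
\begin{align*}
\lambda&=\Big(\frac\mu{\ell_\delta}+\frac{K^2}{\ell_\delta^2}\Big)\eta^{-3/2},\qquad I_\sigma=S(t)-S(t-\sigma),\\
G&=\int_0^\infty\lambda e^{-\lambda\sigma}\big[F(\alpha-I_\sigma/\ell)-F(\alpha)\big]d\sigma,\\
\phi&=\chi(\eta)\big[f_0+(1-\chi_0)G\big],\qquad\chi_0=\chi(\psi/\delta_0).
\end{align*}
The quantity $\alpha-S(t)/\ell$ is conserved by fluid particles. The material derivative of $F+G$ is therefore $-\lambda G$, and
$$\dot\phi=\chi_0\,a\,\partial_\tau f_0-\chi(\eta)(1-\chi_0)\lambda G .$$
We have $\oint|F(\alpha-I/\ell)-F(\alpha)|\,d\tau\lesssim|I|$. The hypothesis on $S$ then gives
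\begin{equation}
\av{\int|\dot\phi|}\lesssim K\delta_0+\int_0^{2\delta}(\mu+K\sqrt\lambda)\,d\psi
\lesssim\delta\Big(\mu+\frac{K^2}{\ell_\delta}\Big).
\end{equation}

Next regard $G$ as a function of $(\psi,\alpha)$. Since $|\lambda'|\lesssim\lambda/\psi$ and $|\ell'|\lesssim\ell/\psi$,
$$|G|+|\partial_\alpha G|+\psi|\partial_\psi G|\lesssim
\frac1\ell\int_0^\infty\lambda(1+\lambda\sigma)e^{-\lambda\sigma}|I_\sigma|\,d\sigma .$$
For $\eta\le2$ we have $\ell\gtrsim\ell_\delta$. The root mean square of the right side is thus
$$\lesssim(\mu/\lambda+K/\sqrt\lambda)/\ell_\delta\lesssim\eta^{3/4}.$$
The gradients of $\alpha$ and of the two cutoffs are $O(|\nabla\psi|/\psi)$. Hence
\begin{equation}
\av{\int|\nabla\phi|^2}\lesssim\frac1\delta+\int_0^{2\delta}\frac{\eta^{3/2}}{\psi^2}\,d\psi\lesssim\frac1\delta .
\end{equation}

By (\ref{var}), for every small $\delta$,
\begin{equation}
E\lesssim\frac D\delta+\delta\Big(\mu+\frac{K^2}{\ell_\delta}\Big),
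\label{upper}
\end{equation}
with an absolute constant. Put $\delta_*=D/D_*$, so that $\delta_*^2\asymp D\ell(\delta_*)$ by Lemma 1. The choice $\delta=\min(\delta_*,\sqrt{D/\mu})$ proves Theorem 1(a).

\subsection{The lower bounds}

Let $B$ be a smooth even probability density with compact support. Let $\beta$ be a smooth probability density supported in $[1,2]$. On each streamline define the rounded square wave $\zeta$ by
$$\partial_\tau\zeta=B(s_0)-B(s_{N/2}),\qquad\oint\zeta\,d\tau=0 .$$
Put
$$j=\beta(\eta)\,\zeta,\qquad f=\beta(\eta)\int_0^\tau\zeta\,d\tau' .$$
By Lemma 1, $\int|\nabla j|^2\lesssim1/\delta$ and $\int|\nabla f|^2\lesssim\ell_\delta^2/\delta$.

The function $\partial_\tau j$ is bounded and supported within $O(\delta)$ of the vertical sides, on which $\theta=\pm1$. Integrating $\partial_x\theta$ from these sides and using the Schwarz inequality, we get
\begin{equation}
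\Big|\int\theta\,\partial_\tau j-2\delta\Big|\lesssim\delta^{3/2}\Big(\int|\nabla\theta|^2\Big)^{1/2}.
\label{side}
\end{equation}
The average of (\ref{weak}) now yields
$$|m|\delta\lesssim\big(\|a\|_2\,\delta^{3/2}+D\delta^{-1/2}\big)\sqrt{E/D}.$$
With $\delta=\sqrt D$ this is Theorem 1(b).

When $m=0$ we need one more order. We use Gordin's corrector \cite{G69}, as in the perturbed test function method \cite{PSV}. Under (\ref{mix}), and for any $m$, define
$$b(t)=\int_0^\infty\av{a(t+\sigma)-m\,|\,{\cal F}_t}d\sigma .$$
Then $b\in L^4$, $\av b=0$ and $\av{ab}=\kappa$.

Let $Y=\int\theta j$, for any $j$ supported inside $Q$. Both $Y$ and its derivative $Y'$, given by (\ref{weak}), are ${\cal F}_t$-measurable and square integrable. By stationarity,
$$\av{(a(0)-m)Y(0)}-\av{(a(T)-m)Y(0)}=\int_0^T\av{(a(\sigma)-m)Y'(0)}d\sigma .$$
The second term is integrable in $T$, so it tends to zero along a sequence $T\to\infty$. We obtain
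\begin{equation}
\av{(a-m)\int\theta j}=\av{ab\int\theta\,\partial_\tau j}-D\av{b\int\nabla\theta\cdot\nabla j}.
\label{gordin}
\end{equation}

Return to $m=0$ and $j=\partial_\tau f$. Applied to $f$, (\ref{weak}) shows that the left side of (\ref{gordin}) equals $D\int\nabla\bar\theta\cdot\nabla f$. With (\ref{side}) this gives
$$\kappa\delta\lesssim\big(\delta^{3/2}+D\ell_\delta\,\delta^{-1/2}\big)\sqrt{E/D}.$$
For $\delta=\delta_*$ we find $E\gtrsim D/\delta_*=D_*$. Finally, (\ref{mix}) implies $\av{S(t)^2}\lesssim t$, so (a) gives the matching upper bound. Theorem 1 is proved.

\section{Beyond the scaling laws}

We now prove Theorem 2. Here $b=\int_0^\infty P_\sigma A\,d\sigma$ is a function of $\xi$. Interpolation between (\ref{gap}) and the $L^\infty$ bound gives (\ref{mix}). Moreover
$$\kappa=\lim_{\sigma\to0}\sigma^{-1}\av{b\,(b-P_\sigma b)}\ge\gamma\av{b^2}>0 .$$

Choose $\delta$ and $\rho$ so that
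\begin{equation}
\rho=D/\delta^2=|m|+1/\ell_\delta .
\end{equation}
Then $\rho\to0$ and $\sqrt D\lesssim\delta\lesssim\delta_*$. By (\ref{upper}) with $\mu=|m|$,
\begin{equation}
E\lesssim\delta\rho .
\label{apriori}
\end{equation}
We must compute $E$ up to an error $o(\delta\rho)$.

\subsection{Decorrelation between scalar and amplitude}

\noindent{\bf Lemma 3.} {\it If $g(\xi)$ has zero mean and $j\in L^2(Q)$, then
$$\Big|\av{g\int\theta j}\Big|\le\sqrt{E/\gamma}\ \|g\|_2\Big(\int j^2\Big)^{1/2}.$$}

\noindent{\it Proof.} We first check integrability. Let $\vartheta=\theta-1+2x/\pi$ and $M^2=\int(\nabla^2\theta)^2$. As $\vartheta$ is bounded, $\int|\nabla\theta|^2\lesssim1+M$. Hence
$$\frac d{dt}\int|\nabla\vartheta|^2+2DM^2\le C|a|(1+M)^{1/2}M\le DM^2+C_D(1+a^4).$$
By stationarity $\nabla^2\theta$ is square integrable. So are $a\nabla\theta$ and $\partial_t\theta$.

Let $\Theta=\av{\theta(0)\,|\,\xi(0)}$. The Markov property and (\ref{gap}) give
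$$\av{\int\Theta\,[\theta(0)-\theta(-\sigma)]}=\av{\int\Theta\,(\Theta-P_\sigma\Theta)}
\ge(1-e^{-\gamma\sigma})\av{\int(\Theta-\bar\theta)^2}.$$
Divide by $\sigma$ and let $\sigma\to0$. Since $\av{\int\theta\,\partial_t\theta}=0$, we find
$$\gamma\av{\int(\Theta-\bar\theta)^2}\le\av{\int(\Theta-\theta)\,\partial_t\theta}
=E-D\av{\int|\nabla\Theta|^2}\le E .$$
The equality follows from (\ref{cell}). The advection term drops out because, after conditioning on $\xi(0)$, it reduces to $a\int\Theta\,\bu\cdot\nabla\Theta=0$. Now use $\av{g\theta}=\av{g(\Theta-\bar\theta)}$ and the Schwarz inequality. $\Box$

\subsection{A random walk among the sides of the cell}

Take smooth functions $q_k(\eta)$ on $[0,\infty)$ that vanish for large $\eta$ and are constant near $0$. We require only $q_0(0)=1$ and $q_{N/2}(0)=-1$. Let $\epsilon<1$ be so small that they are constant on $[0,2\epsilon]$. Unless stated otherwise, constants below may depend on $q$, $\epsilon$ and $B$.

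On each streamline, interpolate between the sides $k$ and $k+1$ by
$$q_k+(q_{k+1}-q_k)\,U(s_k),\qquad U(s)=\frac{e^{vs}-1}{e^{vh}-1},\qquad v=-\frac m\kappa,$$
with $U=s/h$ if $m=0$. Let $f_1$ be the convolution in $\tau$ of this function with $B$. Since $\kappa U''+mU'=0$, only the jumps of the derivative contribute to
\begin{equation}
\kappa\,\partial_\tau^2f_1+m\,\partial_\tau f_1=\sum_k(Lq)_k\,B(s_k).
\label{gen}
\end{equation}
Computing the jumps, one finds the generator of a biased random walk:
\begin{equation}
\begin{gathered}
(Lq)_k=\frac{R+m}2(q_{k+1}-q_k)+\frac{R-m}2(q_{k-1}-q_k),\\
R=m\coth\frac{mh}{2\kappa}.
\end{gathered}
\end{equation}

Take $f_0$ from Lemma 2 with $c_k=q_k(0)$. Put $\chi_\epsilon=\chi(\eta/\epsilon)$ and
$$f=\chi_\epsilon f_0+(1-\chi_\epsilon)f_1,\qquad j=(1-\chi_\epsilon)\,\partial_\tau f_1 .$$
We claim that
\begin{equation}
\sum_k\int_{{\rm arcs}\ k}|\nabla(f-q_k)|^2+\int|\nabla j|^2=o(1/\delta),\qquad
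\int(\partial_\tau j)^2\lesssim\delta\rho^2 .
\label{errors}
\end{equation}

Indeed, for $\eta\asymp1$ we have $0<U'\le R/\kappa\lesssim\rho$. Hence $\oint(\partial_\tau f_1)^2d\tau\lesssim\rho$, and (\ref{gen}) gives the second estimate.

For the first we use
\begin{equation}
U+sU'+h|\partial_hU|\lesssim\min(1,\rho s),\qquad0\le s\le3h/4 .
\label{U}
\end{equation}
The first two terms obey this bound because $U'$ is monotone, is $O(\rho)$, and has integral one. The third term equals $U\,vh/(1-e^{-vh})$. For $v\le0$ the factor after $U$ is at most $1$. For $v>0$ it is at most $1+vh$, while $U$ is $e^{-v(h-s)}$ times its value with $v$ replaced by $-v$. This proves (\ref{U}). The interpolation for negative $s$ has the same form, with $v$ replaced by $-v$.

Write $f_1=q_k+d(\psi,s)$ on arc $k$. After convolution with $B$, (\ref{U}) gives
$$|d|+(1+|s|)|\partial_sd|+\psi|\partial_\psi d|\lesssim\omega,\qquad\omega=\min\{1,\rho(1+|s|)\}.$$
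Convolution with $B'$ gives the same bound with $\partial_sd$ in place of $d$. By Lemma 1(ii), the gradients of $(1-\chi_\epsilon)d$ and of $j$ are $O(\omega|\nabla\psi|/\psi)$. By Lemma 1(iii), $\oint\omega^2|\nabla\psi|^2d\tau\to0$.

The remaining part of $f-q_k$ is $\chi_\epsilon(f_0-c_k)$. Its gradient is controlled by Lemmas 2 and 1(iii), because $F-c_k$ vanishes when $|s|/\ell$ is small. This proves (\ref{errors}).

\subsection{The boundary layer equations}

From any sequence $(D,m)\to(0,0)$ extract a subsequence along which
$$E/(\delta\rho)\to\hat E,\qquad m/\rho\to\hat m,\qquad
\bar\theta(\delta\eta,s_k)\to H_k(\eta,s_k),$$
the last limit being weak-$*$ in $L^\infty$ on bounded sets.

By Lemma 1(i), $1/(\rho h)$ tends to $2(1-|\hat m|)$ for $n=1$ and to $(1-|\hat m|)\sqrt\eta$ for $n=2$. The rate $R$ is a continuous function of $(m,1/h)$, homogeneous of degree one. Thus $R/\rho\to\hat R(\eta)$ and $L/\rho\to\hat L$, locally uniformly for $\eta>0$. The function $\hat R$ is positive and nondecreasing, and it is constant for $n=1$.

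With $\phi=f$, identity (\ref{flux}) reads
\begin{equation}
E=D\int\nabla\bar\theta\cdot\nabla f-\av{a\int\theta\chi_\epsilon\,\partial_\tau f_0}-\av{a\int\theta j}.
\label{three}
\end{equation}
We examine the three terms in turn.

In the first term, replace $\nabla f$ by $\sum_k\chi(|s_k|/J)\nabla q_k$, with $J$ large and fixed. By (\ref{apriori}), (\ref{errors}) and Lemma 1(iii), the error is at most
$$C\delta\rho\Big[\Big(\int_{|s|>J}V\,ds\Big)^{1/2}+o(1)\Big].$$
The new vector field is supported inside $Q$. The divergence of its $k$-th term is $\chi(|s_k|/J)\,q_k''\,|\nabla\psi|^2/\delta^2+O(1/\delta)$, on a set of area $O(\delta)$. Integrate by parts, pass to the limit, and let $J\to\infty$. The first term, divided by $\delta\rho$, tends to
$$-\sum_k\iint H_k\,q_k''\,V\,ds\,d\eta .$$

In the second term, the region $\psi\le\delta_0$ contributes $O(\delta_0)=o(\delta\rho)$. On the rest $\partial_\tau f_0=F'(\alpha)/\ell$. We split $a=m+A$ and apply Lemma 3 to $A$. The contribution is
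$$\lesssim|m|\epsilon\delta+\sqrt E\,(\epsilon\delta/\ell_\delta)^{1/2}\lesssim\sqrt\epsilon\,\delta\rho ,$$
with a constant independent of $\epsilon$ and $B$.

For the third term, (\ref{gordin}) gives
$$\av{a\int\theta j}=\int\bar\theta\,(mj+\kappa\,\partial_\tau j)
+\av{(ab-\kappa)\int\theta\,\partial_\tau j}-D\av{b\int\nabla\theta\cdot\nabla j}.$$
The last two averages are $o(\delta\rho)$ by Lemma 3, (\ref{apriori}) and (\ref{errors}). The first integral is evaluated with (\ref{gen}).

Collecting the three terms of (\ref{three}), we have
$$\hat E=-\sum_k\iint H_k\big[q_k''\,V+(1-\chi_\epsilon)(\hat Lq)_k\,B\big]ds\,d\eta+O(\sqrt\epsilon).$$
Now let $\epsilon\to0$, and then $B\to V/w$ in $L^1$. In terms of the profiles $p_k(\eta)=w^{-1}\int H_kV\,ds$, we obtain
\begin{equation}
\hat E=-\sum_k\int_0^\infty p_k\big[w\,q_k''+(\hat Lq)_k\big]d\eta .
\label{limit}
\end{equation}

The left side does not depend on $q$. Varying $q$ away from $\eta=0$ gives
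\begin{equation}
w\,p_k''=\hat R\,p_k-\frac{\hat R+\hat m}2\,p_{k-1}-\frac{\hat R-\hat m}2\,p_{k+1}.
\label{ode}
\end{equation}
The $p_k$ are bounded, so they are $C^1$ up to $\eta=0$. Integration by parts turns (\ref{limit}) into $\hat E=-w\sum_kp_k'(0)q_k(0)$. The half-turn symmetry gives $p_{k+N/2}=-p_k$. For $n=1$ the value $q_1(0)$ is free. Hence
\begin{equation}
\hat E=-2w\,p_0'(0),\qquad\hbox{and}\quad p_1'(0)=0\ \hbox{ if }n=1 .
\label{bc}
\end{equation}

We also have $p_0(0)=1$. Indeed, integrating from the side $x=0$ and using (\ref{apriori}),
$$\int_{|s|\le J}|\bar\theta(\delta\eta,s)-1|^2ds\le C_J\,\delta\eta\,E/D\le C'_J\,\eta .$$
This bound passes to the weak limit for every $J$, and $V$ is integrable.

\subsection{Free-slip and no-slip walls}

For $n=1$ put $z=p_0+ip_1$. Equation (\ref{ode}) becomes $wz''=(\hat R-i\hat m)z$. Its bounded solutions are
$$z=z(0)e^{-\Lambda\eta},\qquad\Lambda=\sqrt{(\hat R-i\hat m)/w},\qquad{\rm Re}\,\Lambda>0 .$$
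The boundary conditions say that $z'(0)$ is real and ${\rm Re}\,z(0)=1$. Thus $-p_0'(0)=1/{\rm Re}\,\Lambda^{-1}$. With $w=2$,
$$\frac{D^E}{\delta\rho}\to\frac{\hat E}4=\frac{2^{-1/2}}{{\rm Re}\,(\hat R+i\hat m)^{-1/2}} .$$
Here $\delta\rho=\sqrt{D\rho}$. Also $h(\delta)\simeq\frac12\ln(1/D)$, so $R_1/\rho\to\hat R$. This is (\ref{free}) along the subsequence.

For $n=2$, equation (\ref{ode}) is $\frac\pi4p_0''=\hat Rp_0$, and $D^E/(\delta\rho)\to-\frac\pi4p_0'(0)$. Since $\hat R$ is positive and nondecreasing, the bounded solution with $p_0(0)=1$ is unique and has $p_0'(0)<0$.

The solution $p$ of (\ref{rigid}) takes values in $[0,1]$. In the variable $\eta$ it solves the same equation, with a coefficient that converges to $\hat R$ uniformly on bounded intervals. By uniqueness it converges to $p_0$ in $C^1$ on such intervals. Therefore $D^E\simeq-\frac\pi4Dp'(0)$ along the subsequence.

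The original sequence was arbitrary, so both formulas hold without extraction.

It remains to set $m=0$. Then $R_1=4\kappa/\ln(1/D)$, which gives (\ref{free0}). Equation (\ref{rigid}) becomes $p''=c\sqrt\psi\,p$ with $c=8\kappa/(\pi\varpi D)$. Its bounded solution is proportional to $\sqrt\psi\,K_{2/5}(\frac45\sqrt c\,\psi^{5/4})$. The expansion of the Bessel function at the origin gives
$$-p'(0)=\Big(\frac{4c}{25}\Big)^{2/5}\frac{\Gamma(3/5)}{\Gamma(7/5)},$$
and (\ref{rigid0}) follows. This completes the proof of Theorem 2.

For the Lorenz model we have proved only the upper bound (\ref{lorenz}), which is enough to rule out the square-root law. We expect that bound to give the true order. A proof along the present lines would require the positivity of $\kappa$ for the variable $X$, and a version of (\ref{gordin}) for signals whose past and future determine each other.

\end{document}
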